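\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{thmtools,thm-restate}

\declaretheorem[name=Theorem]{thm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dht}{d_{\mathrm{HT}}}
\newcommand{\Cech}{\check{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\title{The \v{C}ech Complexes of Spheres Beyond the Hemisphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

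\begin{document}

\begin{abstract}
We study the nerve $\Cech(S^n;r)$ of all open balls of radius $r$ in the round sphere. It is homotopy equivalent to $S^n$ for $r\le\pi/2$, and we determine, for every $n\ge2$, what it becomes next. Our main result states that it is homotopy equivalent to a sphere of dimension $n(n+5)/2$ for $\pi/2<r\le\arccos(-\frac1{n+1})$. The equivalence is given by the moments of order one and two. We also show that this interval is maximal, by identifying the following homotopy type as the join of that sphere with $\mathrm{SO}(n+1)/A_{n+2}$. The proofs use homotopies that raise a filtering function by a controlled amount at every instant, as in the persistent homotopy type distance of Frosini, Landi and M\'emoli.
\end{abstract}

\maketitle

\section{Introduction}

The \v{C}ech complex is one of the basic ways of turning a metric space into a filtration. For a metric space $M$ and $r>0$, the simplices of $\Cech(M;r)$ are the finite subsets of $M$ that lie in some open ball of radius $r$. When $M$ is a closed Riemannian manifold and $r$ is small, the Nerve Theorem identifies this complex with $M$ up to homotopy. Persistent homology, however, uses all radii, and the persistence diagrams of denser and denser samples of $M$ converge to those of $\Cech(M;\cdot)$ \cite{CdSO}. In order to interpret them one has to understand this complex after the Nerve Theorem has ceased to apply. For the circle there is a complete answer. Throughout the paper, spheres carry the geodesic metric of diameter $\pi$.

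\begin{thm}[Adamaszek and Adams \cite{AA}]\label{thm:circle}
For every integer $l\ge0$ and $\frac{l\pi}{l+1}<r\le\frac{(l+1)\pi}{l+2}$, one has $\Cech(S^1;r)\simeq S^{2l+1}$.
\end{thm}

The corresponding problem for $S^n$, $n\ge2$, has remained open. Balls are convex for $r\le\pi/2$, so that $\Cech(S^n;r)\simeq S^n$ in this range. For larger radii, Adams, Jauhari and Mallick \cite{AJM} bounded the connectivity of the complex in terms of coverings of the sphere, and deduced that its homotopy type changes infinitely often. To our knowledge, the homotopy type has not been identified for any $n\ge2$ and any $r\in(\pi/2,\pi)$.

In this paper we find the first new homotopy type in every dimension, together with the exact interval on which it lives. Put $r_n:=\arccos(-\frac1{n+1})$. Let $V$ be the direct sum of $\R^{n+1}$ and the space of traceless symmetric matrices of order $n+1$. Its dimension is
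$$D:=\frac{n(n+5)}2+1 .$$
A point of $\Cech(S^n;r)$ is a finitely supported probability measure $\sum t_i\delta_{x_i}$, and we define the \emph{moment map} by
$$m\Big(\sum t_i\delta_{x_i}\Big):=\sum t_i\,\nu(x_i),\qquad \nu(x):=\Big(x,\ xx^\top-\frac{I}{n+1}\Big)\in V.$$

\begin{restatable}{thm}{thmfirst}\label{thm:first}
Let $n\ge2$ and $\pi/2<r\le r_n$. Then the moment map is a homotopy equivalence from $\Cech(S^n;r)$ to $V\setminus\{0\}$. In particular,
$$\Cech(S^n;r)\simeq S^{n(n+5)/2}.$$
\end{restatable}

Our second result shows that the endpoint $r_n$ is optimal, and describes what happens after it. Let $Q=\mathrm{SO}(n+1)/A_{n+2}$ be the manifold of regular simplices inscribed in $S^n$.

\begin{restatable}{thm}{thmsecond}\label{thm:second}
Let $n\ge2$ and $r_n<r\le\arccos(-\frac{6}{6n+5})$. Then
$$\Cech(S^n;r)\simeq S^{n(n+5)/2}*Q .$$
\end{restatable}

For $n=1$ the two formulas give $S^3$ and $S^5$, in agreement with Theorem~\ref{thm:circle}. For $n=2$ the filtration begins with $S^2$, becomes $S^7$ after $90^\circ$, and becomes the eightfold suspension of $\mathrm{SO}(3)/A_4$ after $r_2\approx109.47^\circ$.

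\subsection*{The role of controlled homotopies}
Frosini, Landi and M\'emoli \cite{FLM} compare functions on different spaces through maps and homotopies that raise the function by at most $\alpha$ at every instant. We use this idea in three steps. First, we replace the \v{C}ech filtration by one at persistent homotopy type distance zero from it, in which vertices can move continuously. Second, we construct homotopies with $\alpha=0$, which show that nothing changes between $\pi/2$ and $r_n$. Third, once this is known, a small positive $\alpha$ does no harm, and we use this freedom to compare the complex with the boundary of the convex hull of $\nu(S^n)$. The link between the last two steps is a conformal contraction of hemispheres.

\subsection*{Relation to earlier work}
The closest methods were developed for Vietoris--Rips complexes, which are surveyed in \cite{ABV}. Katz \cite{K89,K91} studied critical configurations of the diameter, and proved a separation property for them on $S^2$; see also \cite{KMW,LMO}. M\'emoli and Wang \cite{MW} pass from sublevel sets of the diameter on ordered tuples to Vietoris--Rips complexes, and Section~\ref{sec:flow} follows the same scheme for a min-max function. Adamaszek, Adams and Frick \cite{AAF} found the join $S^n*Q$ as the Vietoris--Rips metric thickening at scale $r_n$. There the regular simplices are local minima, whereas here they are maxima among simplices. Moment maps and convex hulls of orbits were used for thickenings of the circle by Adams, Bush and Frick \cite{ABF}. The partition of unity argument in Proposition~\ref{prop:model} is adapted from Adams, M\'emoli, Moy and Wang \cite{AMMW}, who applied the distance of \cite{FLM} to metric thickenings; see also Gillespie \cite{Gi}.

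\subsection*{Organization of the paper}
Section~\ref{sec:setting} introduces the filtering function and our model of the \v{C}ech filtration. In Section~\ref{sec:critical} we locate the first critical values. Theorems~\ref{thm:first} and~\ref{thm:second} are proved in Sections~\ref{sec:first} and~\ref{sec:second}, and the latter ends with the consequences for persistence diagrams. We close with a discussion of what remains open.

\section{Mathematical setting}\label{sec:setting}

Fix $n\ge2$, and write $d=n+1$ and $S=S^n\subset\R^d$. For a non-empty finite set $\sigma\subset S$, let
$$\p(\sigma):=\min_{z\in S}\max_{x\in\sigma}\ip xz\in[-1,1).$$
We have $\p(\sigma)\le0$ exactly when $\sigma$ lies in a closed hemisphere. Otherwise, $\p(\sigma)$ is the radius of the largest ball centred at the origin and contained in $\conv\sigma$. If every point of $\sigma'$ is within Euclidean distance $\eps$ of $\sigma$, then $\p(\sigma')\le\p(\sigma)+\eps$.

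Let $K$ be the realization of the simplicial complex of all finite subsets of $S$, and let $K^{<c}$ be the subcomplex of those $\sigma$ with $\p(\sigma)<c$. Considering balls centred at $-z$, we see that
$$\Cech(S;r)=K^{<c},\qquad c=-\cos r .$$
The ranges in Theorems~\ref{thm:first} and~\ref{thm:second} are therefore $0<c\le\frac1d$ and $\frac1d<c\le\frac1{d-1/6}$.

\subsection{Preliminaries}
A semi-simplicial space $Y$ is a sequence of spaces $Y_p$ with face maps. Its realization $\|Y\|$ is the quotient of $\coprod Y_p\times\Delta^p$ by the face identifications. We use the following standard results.
\begin{enumerate}
\item[(F1)] A map of semi-simplicial spaces that is a weak equivalence (resp.\ an integral homology isomorphism) in every degree induces one between the realizations \cite[Thm.~2.2 and \S1.4]{ERW}.
\item[(F2)] A continuous semialgebraic function $f$ on a compact semialgebraic set is affine on the simplices of some triangulation \cite[Ch.~4]{Co}. Hence $\{f\le a\}$ is a deformation retract of $\{f<a'\}$ whenever $a'>a$ is close enough to $a$.
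\item[(F3)] A continuous surjection between finite CW complexes with contractible fibres is a homology isomorphism (Vietoris--Begle, \cite[\S6.9]{Sp}).
\item[(F4)] A map that is a weak equivalence over every finite intersection of members of an open cover of its target is a weak equivalence \cite{May}.
\end{enumerate}

\subsection{A model with moving vertices}
Let $X_p=S^{p+1}$ be the space of tuples $x=(x_0,\dots,x_p)$ of points of $S$, with face maps deleting an entry. Evaluating $\p$ on the set of entries gives a continuous semialgebraic function on $X_p$. Its sublevel sets form semi-simplicial spaces $X^{<c}$ and $X^{\le c}$. We write points of their realizations as $[x;t]$, where entries of weight zero may be omitted.

On both $K$ and $\|X\|$ we evaluate $\p$ on the set of points of positive weight. The strict sublevel sets are $K^{<c}$ and $\|X^{<c}\|$, and we always give them their topologies as realizations. With this convention, the notions of \cite{FLM} read as follows.

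\begin{defn}
Let $\alpha\ge0$. An \emph{$\alpha$-map} from $(Y,\p)$ to $(Y',\p')$ is a map that restricts to continuous maps $\{\p<c\}\to\{\p'<c+\alpha\}$ for all $c$. An \emph{$\alpha$-homotopy} is a homotopy that restricts to continuous maps $\{\p<c\}\times[0,1]\to\{\p'<c+\alpha\}$. The \emph{persistent homotopy type distance} $\dht$ is the infimum of the $\alpha$ for which there are $\alpha$-maps in both directions whose composites are $2\alpha$-homotopic to the identities.
\end{defn}

Choose a total order on $S$ with a least element $b$. Listing vertices in increasing order defines a $0$-map $\iota:K\to\|X\|$.

\begin{lem}\label{lem:concat}
Let $Y\subset X$ be a semi-simplicial subspace, let $a_1<\dots<a_k$ be points of $S$, and let $s_1,\dots,s_k:\|Y\|\to[0,1]$ be continuous functions with sum $1$. For $(x,t)\in Y_p\times\Delta^p$, let $J(x,t)$ be the set of $j$ such that $(x,t)$ lies in the closed support of $s_j$ on $Y_p\times\Delta^p$. Assume that
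$$\p\big(\{x_0,\dots,x_p\}\cup\{a_j:j\in J(x,t)\}\big)<c\quad\text{for all }(x,t).$$
Then $s=\sum s_j\delta_{a_j}:\|Y\|\to K^{<c}$ is continuous, and $\iota\circ s$ is homotopic to the inclusion $\|Y\|\to\|X^{<c}\|$.
\end{lem}

\begin{proof}
The map $s$ has continuous coordinates in a finite subcomplex. The homotopy is
$$([x;t],\tau)\longmapsto\big[x_0,\dots,x_p,a_1,\dots,a_k;\ (1-\tau)t,\ \tau s_1,\dots,\tau s_k\big].$$
Near a given $(x,t)$, only the $a_j$ with $j\in J(x,t)$ can have positive weight, and the tuple obtained by appending them stays in the open set $\{\p<c\}$. So the formula is continuous on $Y_p\times\Delta^p\times[0,1]$. It respects the face identifications.
\end{proof}

\begin{prop}\label{prop:model}
We have $\dht((K,\p),(\|X\|,\p))=0$, and $\iota:K^{<c}\to\|X^{<c}\|$ is a weak equivalence for every $c>-1$.
\end{prop}

\begin{proof}
Given $\eps>0$, choose points $a_1<\dots<a_k$ different from $b$, and a partition of unity $(\psi_j)$ on $S$ with $\psi_j$ supported within distance $\eps$ of $a_j$. Put $s_j([x;t])=\sum_it_i\psi_j(x_i)$. By Lemma~\ref{lem:concat}, $s$ is an $\eps$-map and $\iota\circ s$ is $\eps$-homotopic to the identity. The straight-line homotopy from the identity to $s\circ\iota$ is an $\eps$-homotopy too. This proves the first claim.

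For $c>-1$ both sublevel sets are path connected. Their homotopy groups at $b$ are the direct limits of those at the levels $c'<c$. For $K$ this follows from compactness. For $X$, use (F1) to replace each $X_p^{<c}$ by the realization of its singular complex; the resulting CW complex is the union of the subcomplexes given by $c'<c$. Now the homotopy for $s\circ\iota$, with $\eps<c-c'$, shows that $\iota$ is injective on homotopy groups. The homotopy for $\iota\circ s$ shows that it is surjective, because the path traced by $b$ is the image under $\iota$ of a path in $K^{<c}$.
\end{proof}

\subsection{Examples}
The next three computations will all be used later.

\begin{ex}\label{ex:flat}
Let $A\subsetneq\R^d$ be an affine subspace. There is $z\in S$ such that $\ip\cdot z$ is a non-positive constant on $A$. Hence $\p(\sigma)\le0$ if $\sigma\subset A$, and $\p(\sigma)<c$ if all points of $\sigma$ are at distance less than $c$ from $A$.
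\end{ex}

\begin{ex}\label{ex:simplex}
If $\sigma=\{x_0,\dots,x_d\}$, then $\p(\sigma)\le1/d$, with equality exactly for regular simplices. This is a form of Euler's inequality. Indeed, assume $c=\p(\sigma)>0$. Let $z_i$ be the outer unit normal of the facet opposite $x_i$, and $c_i\ge c$ the distance of its hyperplane from $0$. The $i$-th barycentric coordinate of $0$ is $c_i/(c_i-\ip{x_i}{z_i})\ge c/(1+c)$, and summing gives $c\le1/d$. Equality means that $c_i=1/d$ and $z_i=-x_i$ for all $i$, that is, $\ip{x_i}{x_j}=-1/d$ for $i\neq j$.
\end{ex}

\begin{ex}\label{ex:design}
The moment map does not vanish on $K^{<1/d}$. This is the case of strength two of the Fazekas--Levenshtein bound for spherical designs \cite{FL}. Suppose that $\ip xz<1/d$ for all $x\in\sigma$. The polynomial $(1+\ip xz)(\frac1d-\ip xz)$ is a linear function of $\nu(x)$. It is positive on $\sigma\setminus\{-z\}$ and zero at $-z$. So a measure on $\sigma$ with $m=0$ would be $\delta_{-z}$, but $\nu(-z)\ne0$.
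\end{ex}

We also denote by $m$ the continuous map $[x;t]\mapsto\sum t_i\nu(x_i)$ on realizations, so that $m\circ\iota=m$.

\section{Critical values of the filtering function}\label{sec:critical}

\subsection{Descending flows}\label{sec:flow}
Let $x\in X_p$ with $c=\p(x)>0$, and let $Z(x)$ be the set of $z\in S$ with $\max_i\ip{x_i}z=c$. For $z\in Z(x)$, the point $cz$ lies in a facet of $\conv\{x_i\}$. This facet is tangent to the ball of radius $c$, so its normal is $z$. Thus $Z(x)$ is finite. We call $(i,z)$ \emph{active} if $z\in Z(x)$ and $\ip{x_i}z=c$.

\begin{defn}
A tangent vector $\xi=(\xi_i)$ to $X_p$ at $x$ is \emph{descending} if there are vectors $\eta_z\perp z$, for $z\in Z(x)$, such that $\ip{\xi_i}z+\ip{x_i}{\eta_z}<0$ for all active $(i,z)$. If there is no descending vector at $x$, we say that $x$ is \emph{critical}, and that $c$ is a \emph{critical value}.
\end{defn}

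By Gordan's theorem of the alternative, $x$ is critical if and only if a convex combination of these linear forms in $(\xi,\eta)$ is zero. Regard its coefficients as the law of a random pair $(\mathbf x,\mathbf z)=(x_i,z)$. The vanishing says that the mean of $\mathbf z$ given $i$ is parallel to $x_i$, and that the mean of $\mathbf x$ given $z$ is parallel to $z$. Since $\ip{\mathbf x}{\mathbf z}=c$, it gives
\begin{equation}\label{eq:balance}
\E[\mathbf z\mid\mathbf x]=c\,\mathbf x,\qquad\E[\mathbf x\mid\mathbf z]=c\,\mathbf z .
\end{equation}

\begin{prop}\label{prop:flow}
Let $p\ge0$.
\begin{enumerate}
\item If $0\le a<c$ and $(a,c)$ contains no critical value, then $X_p^{\le a}\hookrightarrow X_p^{<c}$ is a weak equivalence.
\item If $a>0$ and $C$ is the set of critical tuples in $X_p$ with value $a$, then $X_p^{<a}\cup C\hookrightarrow X_p^{\le a}$ is a homotopy equivalence.
\end{enumerate}
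\end{prop}

\begin{proof}
The descending vectors at a point form a convex cone. They also form an open subset of the tangent bundle of $\{\p>0\}$. To see this, let $(x^k,\xi^k)\to(x,\xi)$ with $\xi$ descending, and suppose that the condition fails for $\xi^k$ at $z^k\in Z(x^k)$. Passing to a subsequence, $z^k\to z\in Z(x)$. For large $k$, every index active with $z^k$ is active with $z$. Then the projection of $\eta_z$ to $(z^k)^\perp$ satisfies the condition, a contradiction.

Hence the set $R$ of non-critical tuples with $\p>0$ is open. Take a locally finite partition of unity $(\chi_k)$ on $R$ with compact supports, and smooth vector fields $\zeta_k$ that are descending on these supports. For $\eps_k>0$ decreasing fast enough, $\sum\eps_k\chi_k\zeta_k$ is a smooth field on $X_p$, descending on $R$ and zero elsewhere. Let $\Phi_t$ be its flow. Moving a point $z\in Z(x)$ with velocity $\eta_z$ shows that $\p(\Phi_tx)<\p(x)$ for $x\in R$ and small $t>0$. So $\p$ is strictly decreasing along orbits in $R$, and $\Phi$ is a $0$-homotopy. It preserves both sets in (2), and $\Phi_1$ maps the larger into the smaller. This proves (2).

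For (1), let $a<a'<c$. The function $\p$ is constant on the limit set of a forward orbit, so this limit set misses $R$. Thus every orbit in $X_p^{<c}$ enters $X_p^{<a'}$ and stays there, and every compact subset does so in finite time. Hence $X_p^{<a'}\hookrightarrow X_p^{<c}$ is a weak equivalence. Now take $a'$ close to $a$ and apply (F2).
\end{proof}

\subsection{Two gaps in the set of critical values}
Fix a critical tuple with value $c$, and a random pair as above. From \eqref{eq:balance} we get $\E\mathbf x=c\,\E\mathbf z=c^2\,\E\mathbf x$, so both means are zero. Computing $\E[\mathbf x\mathbf z^\top]$ in two ways gives $\E[\mathbf x\mathbf x^\top]=\E[\mathbf z\mathbf z^\top]=:\Sigma$.

It is convenient to add a coordinate, as in Lov\'asz's orthonormal representations \cite{Lo}. Put $N=d+1$, $\theta=1+1/c$ and $h=(\sqrt\theta,0)\in\R^N$. To the values $x$ of $\mathbf x$ and $z$ of $\mathbf z$ that have positive probability we associate the unit vectors and weights
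$$u=\frac{(\sqrt c,\,x)}{\sqrt{1+c}},\quad a_u=\theta\,\mathbb P(\mathbf x=x),\qquad v=\frac{(\sqrt c,\,-z)}{\sqrt{1+c}},\quad b_v=\theta\,\mathbb P(\mathbf z=z).$$
Call the two sets of vectors $\cU$ and $\cV$. Direct substitution gives
\begin{gather}
\ip uv\ge0,\qquad\ip uh=\ip vh=1,\qquad \sum a_uu=\sum b_vv=h,\label{eq:uv}\\
T:=\sum a_uuu^\top=\sum b_vvv^\top=\begin{pmatrix}1&0\\0&\Sigma/c\end{pmatrix}.\label{eq:T}
\end{gather}
Moreover, by \eqref{eq:balance}, $h-u$ is $1/c$ times the conditional mean of $v$ given $u$. Hence
\begin{equation}\label{eq:cone}
h-u\ \text{ lies in the convex cone $L_u\subset u^\perp$ generated by }\{v\in\cV:v\perp u\}.
\end{equation}
The same holds with $\cU$ and $\cV$ exchanged.

\begin{prop}\label{prop:gap1}
The eigenvalues of $T$ lie in $[0,1]$. Consequently, every critical value is at least $1/d$.
\end{prop}

\begin{proof}
By \eqref{eq:uv} and \eqref{eq:T},
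\begin{equation}\label{eq:pos}
\ip{Tu}{u'}=\sum_vb_v\ip uv\ip{u'}v\ge0,\qquad\text{and likewise}\quad\ip{Tv}{v'}\ge0 .
\end{equation}
The matrix $\Pi_{uu'}:=a_{u'}\ip{Tu}{u'}$ has row sums $\ip{Tu}h=1$, so it is stochastic. By \eqref{eq:T}, its non-zero eigenvalues are those of $T^2$. As $T$ is positive semidefinite, the first claim follows. Taking the trace gives $1+1/c\le d+1$.
\end{proof}

Proposition~\ref{prop:gap1} suffices for Theorem~\ref{thm:first}. Theorem~\ref{thm:second} needs a second gap. Let $C_p\subset X_p$ consist of the tuples whose set of entries is the vertex set of a regular simplex in $Q$.

\begin{prop}\label{prop:gap2}
The critical tuples in $X_p$ with value at most $\frac1{d-1/6}$ are exactly those of $C_p$, and their value is $1/d$.
\end{prop}

\begin{proof}
A tuple in $C_p$ with vertices $v_0,\dots,v_d$ is critical, as one sees by giving equal weights to the pairs $(v_i,-v_k)$, $i\ne k$. Conversely, in the notation above, assume that
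$$\delta:=\tr(I-T)=d-1/c\le1/6 .$$
The eigenvalues of $T$ lie in $[1-\delta,1]$. So $T^{-1}-I$ is positive semidefinite, with trace at most $\delta/(1-\delta)\le1/5$.

\emph{Step 1: $L_u$ contains the ball in $u^\perp$ of radius $\sqrt{7/12}$ about $h-u$.}
The generators of $L_u$ have inner product $1$ with $h-u$, so $L_u\ne u^\perp$. Let $q$ be a point nearest to $h-u$ on the boundary of $L_u$ in $u^\perp$. This boundary is a union of faces of dimension at most $N-2$, and is all of $L_u$ if the interior is empty. By Carath\'eodory's theorem, $q=\sum_{v\in J}w_vv$ with $w_v\ge0$ and a set $J$ of at most $N-2$ generators. The boundary is invariant under scaling, so
$$|q|^2=\ip{h-u}q=\sum w_v .$$
Let $\Gamma$ be the Gram matrix of the vectors $w_vT^{1/2}v$, $v\in J$. Its entries are non-negative by \eqref{eq:pos}. Let $\gamma$ be the sum of its off-diagonal entries, and $w$ the largest $w_v$ (or $0$ if $J$ is empty). Bounding by row sums, the operator norm of $\Gamma$ is at most $w^2+\gamma$. The operator $\Gamma'=\sum w_v^2\,T^{1/2}vv^\top T^{1/2}$ has the same norm, so
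$$\sum w_v^2-\tr\Gamma=\tr\big((T^{-1}-I)\Gamma'\big)\le\tfrac15(w^2+\gamma).$$
Therefore $|q|^2\ge\ip{Tq}q=\tr\Gamma+\gamma\ge\sum w_v^2-\frac15w^2$, and
$$|q|^2=2\sum w_v-|q|^2\le\sum(2w_v-w_v^2)+\tfrac15w^2\le N-2+\tfrac14 .$$
Here we used $2w_v-w_v^2\le1$ and $2w-\frac45w^2\le\frac54$. Since $|h-u|^2=\theta-1=N-1-\delta$, we obtain $|h-u-q|^2\ge\frac34-\delta\ge\frac7{12}$. Together with \eqref{eq:cone}, this proves the claim.

\emph{Step 2: distinct $u,u'\in\cU$ satisfy $s:=\ip u{u'}\le5/19$.}
The vector $u'-su\in u^\perp$ has norm $\sqrt{1-s^2}$, and has non-negative inner product with all of $L_u$. By Step 1,
$$1-s=\ip{u'-su}{h-u}\ge\sqrt{7/12}\,\sqrt{1-s^2}.$$
As $s<1$, this gives $12(1-s)\ge7(1+s)$.

\emph{Step 3: $\cU$ and $\cV$ are bases.}
Put $e_u=1-|Tu|^2$, so that $e_u\le2\delta\le\frac13$. By Step 2,
$$e_u=\sum_{u'}\Pi_{uu'}\big(1-\ip u{u'}\big)\ge\tfrac{14}{19}(1-\Pi_{uu}).$$
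In particular $a_u\ge\Pi_{uu}\ge\frac{23}{42}>\frac12$. Hence
$$\sum_u(1-\Pi_{uu})\le\tfrac{19}7\sum_ua_ue_u=\tfrac{19}7\tr(T-T^3)\le\tfrac{19}7\cdot2\delta<1 .$$
Since $\sum\Pi_{uu}=\tr T^2\le N$, the set $\cU$ has at most $N$ elements. It spans $\R^N$ because $T$ is invertible. By symmetry, $\cV$ is a basis as well.

\emph{Step 4: conclusion.}
By Step 1, $L_u$ spans $u^\perp$. So each $u$ is orthogonal to all the vectors of $\cV$ but one. Different $u$ have different exceptions, since they are not parallel. By \eqref{eq:pos}, $\Pi$ is diagonal, hence the identity matrix of order $N$. Therefore $T=I$, $c=1/d$, the basis $\cU$ is orthonormal, and $\cV=\cU$. In other words, the values of $\mathbf x$ are the vertices $v_0,\dots,v_d$ of a regular simplex, and every $-v_k$ belongs to $Z(x)$. Each entry of the tuple then satisfies $\ip{x_j}{-v_k}\le1/d$ for all $k$. It thus lies in the simplex and, being a unit vector, is a vertex.
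\end{proof}

\section{The first new homotopy type is a sphere}\label{sec:first}

\subsection{From hemispheres to hyperplane sections}
Let $F_p\subset X_p$ be the set of tuples contained in an affine hyperplane. By Example~\ref{ex:flat}, $F$ is a semi-simplicial subspace of $X^{\le0}$.

\begin{lem}\label{lem:conformal}
For $0<c\le1/d$, the inclusion $\|F\|\to\|X^{<c}\|$ is a homology isomorphism.
\end{lem}

\begin{proof}
By Propositions~\ref{prop:flow} and~\ref{prop:gap1} and (F1), it suffices to prove that $H_*(X_p^{\le0},F_p)=0$ for all $p$. Consider the compact semialgebraic sets
$$E=\{(x,z)\in X_p\times S:\ip{x_i}z\le0\text{ for all }i\},\qquad E'=\{(x,z)\in E:x\in F_p\}.$$
If $x\in X_p^{\le0}\setminus F_p$, its entries span $\R^d$. The non-zero cone $\{z:\ip{x_i}z\le0\text{ for all }i\}$ then contains no line, so it meets $S$ in a contractible set. Thus the surjection $E/E'\to X_p^{\le0}/F_p$ has contractible fibres, and (F3) gives $H_*(X_p^{\le0},F_p)\cong H_*(E,E')$.

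Stereographic projection from $z$ identifies the hemisphere $\{\ip\cdot z\le0\}$ with the unit ball of $z^\perp$, and $-z$ with its centre. In these coordinates, multiply all the $x_i$ by $\tau\in[0,1]$. This is a deformation retraction of $E$ onto $\{((-z,\dots,-z),z):z\in S\}$. For $\tau>0$ the multiplication is a M\"obius transformation of $S$, so it takes hyperplane sections to hyperplane sections. For $\tau=0$ it produces a constant tuple. Hence the deformation preserves $E'$, and $H_*(E,E')=0$.
\end{proof}

\subsection{The boundary of the moment body}
Let $\cO=\conv\nu(S)\subset V$. The restrictions to $S$ of polynomials of degree at most two are precisely the affine functions of $\nu$. A non-zero linear form on $V$ corresponds to a non-zero function of mean zero, which takes a positive value. Hence $0$ is an interior point of $\cO$, and $\partial\cO\hookrightarrow V\setminus\{0\}$ is a homotopy equivalence.

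\begin{lem}\label{lem:body}
\begin{enumerate}
\item A measure $\mu\in K$ satisfies $m(\mu)\in\partial\cO$ if and only if its support lies in an affine hyperplane.
\item For $\omega\in\partial\cO$, all $\mu\in K$ with $m(\mu)=\omega$ have supports with the same affine hull $A(\omega)$.
\item For every $\omega_0\in\partial\cO$ there is $a\in S$ such that $\operatorname{dist}(a,A(\omega))\to0$ as $\omega\to\omega_0$ in $\partial\cO$.
\end{enumerate}
\end{lem}

\begin{proof}
An affine function $\ell$ on $\R^d$ vanishes on the support of $\mu$ if and only if $\int\ell^2d\mu=0$, and this integral is an affine function of $m(\mu)$. This proves (2). It also proves the ``if'' part of (1), because for non-constant $\ell$ this affine function is non-negative on $\cO$ and not identically zero.

Conversely, let $m(\mu)\in\partial\cO$. A supporting hyperplane gives a polynomial $q$ of degree at most two that is non-negative on $S$, not identically zero there, and zero on the support of $\mu$. Let $x_0$ be in this support. For the Lagrange multiplier $\lambda$ at $x_0$, the polynomial $q(x)-\lambda(|x|^2-1)$ vanishes at $x_0$ together with its gradient. Hence
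$$q(x)=(x-x_0)^\top B(x-x_0)\qquad(x\in S)$$
for a symmetric matrix $B\neq0$. The lines spanned by the vectors $x-x_0$, $x\in S$, are dense among all lines through $0$, so $B$ is positive semidefinite. The support therefore lies in $x_0+\ker B$.

For (3), write $\omega_0=m(\mu_0)$, and let $a$ be an atom of $\mu_0$, of weight $t>0$. Given $\omega=m(\mu)\in\partial\cO$, choose an affine function $\ell$ with unit gradient that vanishes on $A(\omega)$ and has $|\ell(a)|=\operatorname{dist}(a,A(\omega))$. Since $\ell$ has a zero on $S$, its coefficients are bounded. So, for a constant $\Lambda$ depending only on $d$,
$$t\,\ell(a)^2\le\int\ell^2d\mu_0-\int\ell^2d\mu\le\Lambda|\omega_0-\omega|,$$
and (3) follows.
\end{proof}

We can now prove our main result.

\thmfirst*

\begin{proof}
Let $0<c\le1/d$. By Example~\ref{ex:design}, $m$ maps $K^{<c}$ into $V\setminus\{0\}$. By Lemma~\ref{lem:body}(3) and compactness, there are points $a_1<\dots<a_k$ of $S$ and a partition of unity $(\psi_j)$ on $\partial\cO$ such that $\operatorname{dist}(a_j,A(\omega))<c$ on the closed support of $\psi_j$. By Example~\ref{ex:flat}, we obtain a continuous map
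$$g:\partial\cO\to K^{<c},\qquad g(\omega)=\sum\psi_j(\omega)\,\delta_{a_j}.$$

First, let $\omega=m(\mu)\in\partial\cO$. The supports of $\mu$ and $g(\omega)$ are at distance less than $c$ from $A(\omega)$, so the segment from $\mu$ to $g(\omega)$ lies in $K^{<c}$. Its image under $m$, which is the segment from $\omega$ to $m(g(\omega))$, therefore avoids $0$. Hence $m\circ g$ is homotopic to the inclusion $\partial\cO\to V\setminus\{0\}$. In particular, $g$ is injective in homology.

Second, let $(x,t)\in F_p\times\Delta^p$. The point $\omega=m([x;t])$ lies in $\partial\cO$, and $A(\omega)$ is contained in the affine hull of the entries of $x$, which is a proper subspace. By Example~\ref{ex:flat}, Lemma~\ref{lem:concat} applies with $Y=F$ and $s_j=\psi_j\circ m$. So $\iota\circ g\circ m$ is homotopic to the inclusion $\|F\|\to\|X^{<c}\|$. By Lemma~\ref{lem:conformal} and Proposition~\ref{prop:model}, $g$ is surjective in homology.

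Thus $g$ is a homology isomorphism, and so is $m:K^{<c}\to V\setminus\{0\}$. Since $d\ge3$, any three points lie in a hyperplane. So $K^{<c}$ contains the $2$-skeleton of $K$, and is simply connected. The same is true of $V\setminus\{0\}\simeq S^{D-1}$, and Whitehead's theorem concludes the proof.
\end{proof}

\section{The second new homotopy type is a join}\label{sec:second}

In this section $a=1/d$. We regard $Q$ as a compact submanifold of the manifold of $(d+1)$-element subsets of $S$. Its codimension is $(d^2-1)-\binom d2=D-d$. Let $G\to Q$ be a closed tubular neighbourhood. Let $G_p\subset X_p$ consist of the tuples whose set of entries belongs to $G$. It is a disc bundle over $C_p$. Put $Y_p=X_p^{<a}\cup C_p$. By Example~\ref{ex:simplex}, $G_p\subset Y_p$.

\subsection{Collapsing clusters}
A tuple close to $C_p$ consists of $d+1$ small clusters. We show that they can be collapsed to points by a $0$-homotopy.

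\begin{lem}\label{lem:collapse}
There are a neighbourhood $U$ of $C_p$ in $X_p$ and a homotopy $k_\tau:U\to X_p$ starting at the inclusion, such that $k_\tau$ fixes $U\cap G_p$ pointwise, $k_1(U)\subset G_p$, and $\p\circ k_\tau\le\p$ for all $\tau\in[0,1]$.
\end{lem}

\begin{proof}
For $x$ near the compact submanifold $C_p$, let $\bar x$ be the nearest point of $C_p$, and let $v_0,\dots,v_d$ be its distinct entries. The $i$-th cluster consists of the $x_j$ with $\bar x_j=v_i$. Fix $i$, and use the orthogonal projections $y_j\in v_i^\perp$ of these points as coordinates. The $d$ forms $\ell_k(y)=-\ip y{v_k}$, $k\ne i$, identify $v_i^\perp$ with the hyperplane of $\R^d$ on which the coordinates sum to zero. Define numbers $L_k$, $w$ and a point $y^*\in v_i^\perp$ by
$$L_k=\max_j\ell_k(y_j),\qquad w=\frac1d\sum_{k\ne i}L_k,\qquad\ell_k(y^*)=L_k-w .$$
For each $j$, the numbers $\ell_k(y_j-y^*)$ are at most $w$ and have sum zero. Hence $w\ge0$ and $|y_j-y^*|\le\kappa w$, where $\kappa>0$ depends only on $d$. Set $y_j(\tau)=y_j+\tau(y^*-y_j)$. Doing this for every cluster defines $k_\tau$. For small $U$, only the inequality for $\p$ requires proof.

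Let $z\in Z(x)$. By compactness, shrinking $U$ makes $z$ as close as we wish to an element $-v_k$ of $Z(\bar x)$. The points of the $k$-th cluster then have negative inner product with $z$ at all times. For the $i$-th cluster, $i\ne k$, consider
$$f(y)=\big\langle y+\sqrt{1-|y|^2}\,v_i,\ z\big\rangle .$$
For small $U$, the differential of $f$ is within $1/(3\kappa)$ of $\ell_k$ on a ball containing $y^*$ and all the $y_j$. Suppose that $j$ maximizes $f(y_j(\tau))$ at a time $\tau<1$, and choose $j'$ with $\ell_k(y_{j'})=L_k$. From $f(y_j(\tau))\ge f(y_{j'}(\tau))$ we get
$$\ell_k(y_j)\ge L_k-\frac{|y_j-y_{j'}|}{3\kappa}\ge L_k-\frac{2w}3 .$$
Therefore $\frac d{d\tau}f(y_j(\tau))\le\ell_k(y^*-y_j)+\frac w3\le0$. So $\max_jf(y_j(\tau))$ is non-increasing. Testing with $z$ gives $\p(k_\tau x)\le\p(x)$.
\end{proof}

\begin{cor}\label{cor:local}
The inclusion $(G_p,\partial G_p)\to(X_p^{\le a},X_p^{<a})$ is a homology isomorphism.
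\end{cor}

\begin{proof}
By Propositions~\ref{prop:flow}(2) and~\ref{prop:gap2}, we may replace the target by $(Y_p,Y_p\setminus C_p)$. We may also replace the source by $(G_p,G_p\setminus C_p)$. Consider
$$G_p\cap U\hookrightarrow Y_p\cap U\xrightarrow{\ k_1\ }G_p\hookrightarrow Y_p ,$$
each space being taken relative to the complement of $C_p$. By Lemma~\ref{lem:collapse}, these are maps of pairs. The composite of the first two is an inclusion, and the composite of the last two is homotopic to an inclusion through maps of pairs. Both composites are homology isomorphisms by excision. Hence so are all three maps.
\end{proof}

\subsection{The attaching map}
Let $P$ be the space of pairs $(\sigma,\mu)$, where $\sigma\in G$ and $\mu$ is a probability measure on $\sigma$. The projection $\rho:P\to Q$ is a bundle whose fibre is the product of a $(D-d)$-disc and a $d$-simplex, and so is a $D$-disc. The boundary $\partial P$ consists of the pairs for which $\sigma\in\partial G$ or $\mu$ does not have full support.

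\begin{lem}\label{lem:degree}
The map $(m/|m|,\rho):\partial P\to S^{D-1}\times Q$ is a weak equivalence.
\end{lem}

\begin{proof}
By Examples~\ref{ex:simplex} and~\ref{ex:design}, $m(\mu)=0$ forces $\sigma\in Q$, and then $\mu$ is uniform because its mean is zero. So $m$ has exactly one zero in each fibre of $\rho$, at its centre. It suffices to show that this zero is non-degenerate: then $m/|m|$ has degree $\pm1$ on each fibre of $\partial P\to Q$, and the claim follows from the long exact sequences of the two bundles.

Near the zero, write $\mu=\sum_{i=0}^dt_i\delta_{x_i}$. Let $B$ be the square matrix with columns $B_i=\sqrt{t_i}\,(1,\sqrt d\,x_i)$. The $t_i$ and $x_i$ are smooth functions of $B$, and $BB^\top-I$ is a linear function of $m(\mu)$. So $B$ is orthogonal at the zero, and a tangent vector to $P$ annihilated by the differential of $m$ satisfies $\dot B=\Omega B$ with $\Omega$ skew-symmetric. Let $e=(1,0)\in\R\times\R^d$. Differentiating the identity $(d+1)\ip{B_i}e^2=|B_i|^2$ gives $\ip{\Omega B_i}e=0$ for all $i$, hence $\Omega e=0$. The tangent vector is thus induced by an infinitesimal rotation of $\R^d$. It is tangent to the section of $\rho$ formed by the centres, and so it is tangent to the fibre only if it is zero. As the fibre has dimension $D=\dim V$, the zero is non-degenerate.
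\end{proof}

\thmsecond*

\begin{proof}
Let $a<c\le\frac1{d-1/6}$. By Propositions~\ref{prop:model}, \ref{prop:flow}(1) and~\ref{prop:gap2} and (F1), $K^{<c}$ is weakly equivalent to $\|X^{\le a}\|$. It is simply connected, as in the proof of Theorem~\ref{thm:first}. Define semi-simplicial spaces $M'\subset M$ by
\begin{align*}
M_p&=\{(\sigma,x):\sigma\in G,\ x\in\sigma^{p+1}\},\\
M'_p&=\{(\sigma,x)\in M_p:\sigma\in\partial G\text{ or $x$ omits a point of }\sigma\}.
\end{align*}
Forgetting $\sigma$ maps $(M_p,M'_p)$ to $(X_p^{\le a},X_p^{<a})$. The pairs in which $x$ omits a point form an open and closed subset of $M_p$, whose complement is identified with $G_p$. So this map is a homology isomorphism by Corollary~\ref{cor:local}. Realization commutes with double mapping cylinders. Hence, by (F1), the double mapping cylinder $W$ of
$$\|X^{<a}\|\longleftarrow\|M'\|\longrightarrow\|M\|$$
maps to $\|X^{\le a}\|$ by a homology isomorphism.

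Next, consider the map $\|M\|\to P$ given by $(\sigma,[x;t])\mapsto(\sigma,\sum t_i\delta_{x_i})$. The preimage of $\partial P$ is $\|M'\|$. Over an open subset of $G$ on which the points of $\sigma$ can be ordered continuously, listing them in order gives a section. Concatenation, as in Lemma~\ref{lem:concat}, deforms the space onto this section without changing the image in $P$. By (F4), both $\|M\|\to P$ and $\|M'\|\to\partial P$ are weak equivalences. Together with Theorem~\ref{thm:first}, Proposition~\ref{prop:model} and Lemma~\ref{lem:degree}, this shows that the vertical maps in the commutative diagram
$$\begin{array}{ccccc}
\|X^{<a}\|&\longleftarrow&\|M'\|&\longrightarrow&\|M\|\\[2pt]
\big\downarrow{\scriptstyle m/|m|}&&\big\downarrow{\scriptstyle(m/|m|,\,\rho)}&&\big\downarrow{\scriptstyle\rho}\\[2pt]
S^{D-1}&\longleftarrow&S^{D-1}\times Q&\longrightarrow&Q
\end{array}$$
are weak equivalences. The double mapping cylinder of the lower row is $S^{D-1}*Q$. So $W$ is weakly equivalent to this join, and in particular it is simply connected. Therefore $W\to\|X^{\le a}\|$ is a weak equivalence. Since $K^{<c}$ and $S^{D-1}*Q$ are CW complexes, they are homotopy equivalent.
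\end{proof}

\subsection{Consequences for persistence diagrams}

\begin{cor}
Let $n\ge2$, and take reduced homology with coefficients in any field. The \v{C}ech persistence diagrams of $S^n$ have exactly two points born before $r_n$: the point $(0,\pi/2)$ in degree $n$, and the point $(\pi/2,r_n)$ in degree $n(n+5)/2$.

If a finite metric space is at Gromov--Hausdorff distance less than $\eps$ from $S^n$, where $\eps\le\frac14(r_n-\frac\pi2)$, then its \v{C}ech diagram in degree $n(n+5)/2$ has an off-diagonal point within $2\eps$ of $(\pi/2,r_n)$.
\end{cor}

\begin{proof}
On $(0,\pi/2]$ the inclusions are equivalences by the functorial Nerve Theorem. On $(\pi/2,r_n]$ they are equivalences by Theorem~\ref{thm:first}, because they commute with $m$. The join $S^{D-1}*Q$ is the $D$-fold suspension of a connected space, so it is $D$-connected. By Theorem~\ref{thm:second}, the inclusion $\Cech(S^n;r_n)\to\Cech(S^n;r)$ is thus null-homotopic for every $r>r_n$. This proves the first claim. The second follows because the bottleneck distance between \v{C}ech diagrams of totally bounded spaces is at most twice their Gromov--Hausdorff distance \cite{CdSO}.
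\end{proof}

\section{Discussion}

We have identified the first two homotopy types taken by $\Cech(S^n;r)$ after the balls cease to be convex. Although the underlying manifold has dimension $n$, the first new class has degree quadratic in $n$. Torsion appears at the following step: for $n=2$, the reduced homology of the complex in Theorem~\ref{thm:second} is $\Z/3$ in degree $9$ and $\Z$ in degree $11$.

The interval in Theorem~\ref{thm:first} is maximal, but we do not claim this for the interval in Theorem~\ref{thm:second}. We expect the latter to extend to $\arccos(-1/(n-1+\sqrt2))$, the scale of an iterated pyramid over a square. For $n=1$ this is the value $3\pi/4$ of Theorem~\ref{thm:circle}. Only Proposition~\ref{prop:gap2} would have to be improved, from $\delta\le1/6$ to $\delta<2-\sqrt2$.

The homotopy types at larger radii are not determined here. The spheres of Theorem~\ref{thm:circle} have the dimensions predicted by moments of increasing order, and it would be interesting to know for which $n$ and $r$ moments of order three or more also describe $\Cech(S^n;r)$.

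\end{document}
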